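\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\lk}{\mathop{\rm lk}\nolimits}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Unconditional bounds on the number of\\[2mm]
causal triangulations and triangulated 3-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.} We prove that there are at most exponentially many 4-dimensional causal triangulations with $V$ 4-simplices and prescribed spatial slices. No assumption on the number of 3-spheres is needed. It follows that 4-dimensional causal triangulations and triangulated 3-spheres are equally numerous up to exponential factors. We also show that the number of closed simplicial 3-manifolds with at most $V$ tetrahedra is $V^{V/10}e^{O(V)}$, and that the numbers of 3-spheres and of 4-dimensional causal triangulations are at most $V^{\gamma V}e^{O(V)}$ with $\gamma<1/10$.

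\section{Introduction}

A sum over triangulations, weighted exponentially in the volume, can converge only if the number of terms of volume $V$ grows at most exponentially. Let $M_3(V)$ be the number of combinatorially distinct simplicial 3-spheres with at most $V$ tetrahedra. Whether
\begin{equation}\label{b}
M_3(V)\leq C^V
\end{equation}
for some constant $C$ was asked in \cite{adj} and again by Gromov \cite{gromov}. Such a bound holds for locally constructible spheres \cite{dj95} and for some larger classes \cite{bp}, but the general question is open; see \cite{dp} for a recent account.

The known general bounds have the form $C^VV^{\alpha V}$. For coloured triangulations, which have properly 4-coloured vertices but need not be simplicial complexes, Rivasseau \cite{riv} obtained $\alpha=1/3$. Chapuy and Perarnau \cite{cp} improved this to $1/6$, and showed that $1/6$ is the true exponent in that class when all topologies are allowed. For simplicial 3-spheres, Larsson Danielsson announced $\alpha=0.31$ \cite{ld}, and a later bound of his, quoted in \cite{ghl}, corresponds to $\alpha=2/7$.

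A causal triangulation \cite{ajl} comes with a foliation. It contains a sequence of triangulated hypersurfaces, the {\it spatial slices}, which carry all the vertices, and each top-dimensional simplex stretches between two consecutive ones. Durhuus and Jonsson \cite{dj} proved an exponential bound for causal triangulations in three dimensions. For the number $N_4(V)$ of causal triangulations of $S^3\times[0,1]$ with at most $V$ 4-simplices, they proved an exponential bound under the hypothesis (\ref{b}). They apply the hypothesis to sections halfway between the spatial slices, which are 3-spheres with up to $3V$ tetrahedra. Their argument therefore needs (\ref{b}) even when the spatial slices are known.

Our main results are as follows.
\begin{itemize}
\item[{\bf A}] For any prescribed sequence of spatial slices, of any topology, there are at most $C^V$ 4-dimensional causal triangulations with at most $V$ 4-simplices. The constant $C$ is absolute.

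\item[{\bf B}] We have $V^{-1}M_3(V-18)\leq N_4(V)\leq C^VM_3(V)$.

\item[{\bf C}] The number of closed simplicial 3-manifolds with at most $V$ tetrahedra lies between $C^{-V}V^{V/10}$ and $C^VV^{V/10}$.

\item[{\bf D}] There is a constant $\gamma<1/10$ such that $M_3(V)$ and $N_4(V)$ are both at most $C^VV^{\gamma V}$.
\end{itemize}

By {\bf A}, any superexponential entropy in the 4-dimensional model resides in the spatial slices. The conditional theorem of \cite{dj} is contained in {\bf B}, and so is its converse: an exponential bound on $N_4(V)$ is equivalent to (\ref{b}). We do not prove or disprove (\ref{b}). The margin $1/10-\gamma$ that we obtain is very small. Its interest is that, by {\bf C}, no bound valid for all topologies can go below $1/10$, and that spheres form a superexponentially small fraction of all simplicial 3-manifolds.

Section 2 contains definitions, a coding lemma and an estimate for percolation on triangulated 2-spheres. Section 3 proves {\bf C} and the bound on $M_3(V)$. Section 4 proves {\bf A} and {\bf B}, and thereby completes {\bf D}.

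\section{Preliminaries}

All triangulations are finite simplicial complexes, counted up to combinatorial isomorphism, and all manifolds are connected. We write $K^p$ for the set of $p$-simplices of $K$ and $\lk(\sigma)$ for the link of a simplex $\sigma$. The letter $C$ denotes absolute constants whose value may change from line to line.

We use the following standard facts. In a triangulated manifold $K$ of dimension at most 4, the link of an interior simplex is a sphere, and the link of a boundary simplex is a ball bounded by its link in $\partial K$. (For vertices in dimension 4 this uses the Poincar\'e conjecture \cite{mt}.) In particular, $K$ is determined by the way its top-dimensional simplices are glued along faces of codimension one. The {\it dual graph} has a node for each such simplex and an edge for each gluing. By Tutte's enumeration \cite{tutte} there are at most $C^m$ triangulated 2-spheres with $m$ triangles. Coning off the boundary gives the same bound for discs with a distinguished oriented boundary edge. Finally, there are at most $4^m$ rooted plane trees with $m$ nodes, and at most $2^m$ sequences of positive integers with sum at most $m$.

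The next definition is taken from \cite{dj}, except that we do not need orientability.

\head{Definition 1.} A {\it generalized causal slice} is a triangulated 4-manifold with two boundary components, one red and one blue, which together contain all the vertices, such that every simplex whose vertices have a single colour lies in the boundary. It is a {\it causal slice} if it is homeomorphic to $S^3\times[0,1]$. A simplex with $j$ red and $k$ blue vertices has {\it type} $(j,k)$. A {\it (generalized) causal triangulation} is obtained from a sequence of (generalized) causal slices by identifying the blue boundary of each with the red boundary of the next. The successive boundary components $\Sigma_0,\dots,\Sigma_N$ are its {\it spatial slices}.

\medskip
Let $T$ be a closed triangulated 3-manifold with $n$ tetrahedra. Then $5\leq|T^0|\leq n$ and $|T^1|=|T^0|+n$. The {\it degree} of an edge is the number of tetrahedra containing it, so the degrees add up to $6n$. We set
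\begin{equation}\label{g}
g(T)=|T^1|-4|T^0|+10=n-3|T^0|+10\leq n .
\end{equation}
This number is usually denoted $g_2$.

\head{Definition 2.} A set $S\subset T^1$ {\it generates} $T$ if every edge can be reached from $S$ by repeatedly adjoining the third edge of a triangle of $T$ whose other two edges are present. We put
$$
s(T)=\min\{|S|: S\mbox{ generates }T\}-|T^0|+1 .
$$

Adjoining an edge in this way does not change the components of the graph $(T^0,S)$. Hence a generating set contains a spanning tree, and $0\leq s(T)\leq n+1$.

\head{Lemma 1.} {\it For every real $s\geq0$, the number of closed triangulated 3-manifolds $T$ with at most $V$ tetrahedra and $s(T)\leq s$ is at most $C^VV^s$.}

\head{Proof.} An edge $uv$ has two {\it ends} in the disjoint union of the vertex links: the vertex $v$ of $\lk(u)$ and the vertex $u$ of $\lk(v)$. Each end is surrounded by a copy of the cycle $\lk(uv)$. We call the pair of ends, together with the isomorphism between these two cycles, the {\it joint} of $uv$. The abstract links and all the joints determine $T$, since they tell us which vertex of $T$ each vertex of each link represents.

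Choose a smallest generating set $S$ and a rooted spanning tree $F\subset S$. Identify each link with a fixed representative of its isomorphism class, with numbered vertices. Order the children of each vertex $u$ of $F$ by their numbers in $\lk(u)$. We record:
\begin{itemize}
\item[(a)] the plane tree $F$ and the isomorphism class of the link at each node;
\item[(b)] for each end, whether its edge leads to the parent, leads to a child, lies in $S\setminus F$, or lies outside $S$;
\item[(c)] the pairing of the $2s(T)$ ends of the edges in $S\setminus F$;
\item[(d)] the isomorphism of cycles for each edge in $S$.
\end{itemize}
The links have at most $4V$ triangles and $4V$ vertices altogether, so (a) and (b) take at most $C^V$ values. There are at most $(4V)^{s(T)}\leq C^VV^s$ possibilities for (c), and at most $\prod_e2\deg e\leq2^{6V}$ for (d).

The record gives the joints of the edges in $S$. Suppose we know the joints of $uv$ and $uw$ and that $uvw$ is a triangle. We can detect the latter, since it means that $v$ and $w$ are adjacent in $\lk(u)$. Choose a triangle $vwx$ of $\lk(u)$. The joint of $uv$ locates $u,w,x$ in $\lk(v)$, and the joint of $uw$ locates $u,v,x$ in $\lk(w)$. This gives both ends of $vw$, and the oriented edge $ux$ in both surrounding cycles, and hence the joint of $vw$. Since $S$ generates $T$, all joints are determined. \done

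To find small generating sets we use site percolation. Let $A$ be a triangulated 2-sphere, and declare its vertices open independently with probability $p$. Let $\kappa_p(A)$ be the expected number of components of the graph induced on the open vertices, and put $\kappa(A)=\int_0^1\kappa_p(A)\,dp$. A 3-cycle of $A$ which is not the boundary of a triangle of $A$ is called a {\it missing triangle}.

The first assertion of the next lemma is the inequality of Burton, Datta, Singh and Spreer \cite[Theorem 1.1]{bdss} in a different normalization. We give a short proof which also yields the refinement needed for spheres.

\head{Lemma 2.} {\it If $A$ has $m$ vertices, then $\kappa(A)\leq(m+12)/20$. Suppose further that $m>4$, that $A$ has no missing triangle, and that $t$ of its triangles have all three vertices of degree at most $\Delta$. Then
$$
\kappa(A)\leq\frac{m+12}{20}-\theta t,\qquad
\theta=\frac{2}{\Delta^3(\Delta+1)(\Delta+2)(\Delta+3)} .
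$$}

\head{Proof.} Write $q=1-p$. If $m=4$, then $\kappa_p(A)=1-q^4$ and $\kappa(A)=16/20$. If $m>4$, it is classical that $A$ has an edge $uv$ whose endpoints have exactly two common neighbours $a,b$, and that contracting any such edge gives a triangulated 2-sphere $A/uv$ \cite{sr}.

Fix the states of the vertices other than $u$ and $v$. Suppose the open ones form $k$ components, of which $k_u$ are adjacent to $u$, $k_v$ are adjacent to $v$, and $J$ are adjacent to both. The conditional expectations of the number of components in $A$ and in $A/uv$ are, respectively,
$$
k+pq(2-k_u-k_v)+p^2(1-k_u-k_v+J)\quad\mbox{and}\quad k+p(1-k_u-k_v+J).
$$
Their difference is $pq(1-J)$. Since $J\geq1$ when $a$ or $b$ is open,
\begin{equation}\label{contr}
\kappa_p(A)-\kappa_p(A/uv)\leq pq\,\mathbb P(J=0)\leq pq^3 .
\end{equation}
As $\int_0^1pq^3dp=1/20$, the first assertion follows by induction.

Now let $auv$ be one of the $t$ triangles in the second assertion, and let $buv$ be the other triangle on $uv$. There are no missing triangles, so $a$ and $b$ are the only common neighbours of $u$ and $v$. They are not adjacent, since otherwise $A$ would be the boundary of a tetrahedron. Thus the link of $a$ contains a path from $u$ to $v$ with $\deg a-2\leq\Delta-2$ inner vertices, none equal to $a$ or $b$. If these are all open, then $J\geq1$. Hence $\mathbb P(J=0)\leq q^2(1-p^{\Delta-2})$, and the integral of (\ref{contr}) improves by
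$$
\int_0^1p^{\Delta-1}q^3dp=\frac{6}{\Delta(\Delta+1)(\Delta+2)(\Delta+3)}=3\Delta^2\theta .
$$
At most $3\Delta$ vertices belong to or are adjacent to $auv$, and each lies in at most $\Delta$ of the $t$ triangles. We can therefore select at least $t/(3\Delta^2)$ of these triangles so that no two share a vertex or are joined by an edge. Contract one edge in each of them in turn. No contraction involves a vertex in or adjacent to another selected triangle, so the improvement applies each time. Then apply the first assertion to the sphere that remains. \done

\section{The 3-dimensional case}

We first count closed 3-manifolds of arbitrary topology, and then show that there are far fewer spheres. Let $L_3(V)$ be the number of closed triangulated 3-manifolds with at most $V$ tetrahedra.

\head{Theorem 1.} {\it There is a constant $C$ such that, for all $V\geq5$,
$$
C^{-V}V^{V/10}\leq L_3(V)\leq C^VV^{V/10}.
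$$
Moreover, for every $g\geq0$, at most $C^VV^{g/10}$ of these manifolds have $g(T)\leq g$.}

\head{Proof.} The upper bounds are proved in step (i) and the lower bound in steps (ii)--(iv).

(i)~ Give the vertices of $T$ independent times, uniform in $[0,1]$. For each vertex $v$, consider the graph induced in $\lk(v)$ by the vertices earlier than $v$, and put into $S$ one edge from $v$ to each of its components.

The set $S$ generates $T$. Indeed, suppose all edges between vertices earlier than $v$ have been reached. If $vu$ has been reached and $uw$ is an edge of the induced graph, then the triangle $vuw$ yields $vw$. So all edges from $v$ to earlier vertices are reached, and we may proceed to the next vertex.

Given that $v$ has time $p$, its expected contribution to $|S|$ is $\kappa_p(\lk(v))$. The links have $2|T^1|$ vertices in total, so Lemma 2 gives
\begin{equation}\label{morse}
s(T)\leq\sum_v\kappa(\lk(v))-|T^0|+1
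\leq\frac{2|T^1|+12|T^0|}{20}-|T^0|+1=\frac{g(T)}{10}.
\end{equation}
Both upper bounds now follow from Lemma 1 and (\ref{g}).

(ii)~ Let $b$ be large and $\lambda=\lfloor\frac12\log_5b\rfloor$. Take two paths $P=p_1\dots p_b$ and $Q=q_1\dots q_b$ with edges coloured alternately 1 and 2. Given a permutation $\pi$, join each $p_i$ to $q_{\pi(i)}$ by a {\it rung}, a path of three edges coloured $3,4,5$ in this order. The resulting graph $H_\pi$ is properly edge-coloured and has $4b$ nodes and $5b-2$ edges.

Every cycle of $H_\pi$ can be traversed so that it starts at some $p_i$ and ends by running along a rung. It is then specified by $i$ and its sequence of colours. Let $\pi$ be uniformly random, and reveal the rungs as the walk meets them. For a cycle of length at most $\lambda$, the last rung has not been used before, and it leads to $p_i$ with conditional probability at most $1/(b-\lambda)\leq2/b$. The expected number of such cycles is thus at most $\sum_{k\leq\lambda}2\cdot5^k\leq3\sqrt b$. We keep the permutations, at least $b!/2$ in number, for which there are at most $6\sqrt b$ of them.

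To {\it stretch} an edge of colour $i$ means to replace it by a path of length $5j+1$, $j\geq1$, coloured cyclically $i,i+1,\dots,i$ modulo 5. The colouring remains proper. Stretch one edge in each cycle of length at most $\lambda$, using $j=\lambda$.

For each $i$, deleting the edges of colour $i$ from $H_\pi$ leaves a disjoint union of cycles and of trees of maximal degree at most 3. These can be cut into pieces with at most $\lambda/100$ nodes by removing $O(b/\lambda)$ edges. For all five colours, stretch these edges with $j=1$, unless they are already stretched. Call the final graph $H$. It has
$$
m=4b+O(b/\log b)
$$
nodes, $m+b-2$ edges, and no cycle of length at most $\lambda$.

An {\it $i$-component} is a component of $H$ with the edges of colour $i$ deleted. A stretched edge contains every colour, so an $i$-component extends at most four steps into it. Hence every $i$-component has at most $\lambda/2$ nodes. The union of any two such components therefore contains no cycle. It follows that they are trees, and that every nonempty intersection of them is a tree.

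(iii)~ Define a 4-dimensional complex $W$ as follows. Its vertices of colour $i$ are the $i$-components, and each node of $H$ gives the 4-simplex formed by the five components containing it. The nodes whose simplices contain a given face form a tree which uses none of the colours of that face. Hence distinct nodes give distinct simplices, and two simplices share a tetrahedron exactly when their nodes are adjacent.

The tetrahedra in the link of a vertex $w$ are indexed by the tree $w$. Add them one at a time, going outwards from a root. Each is attached along a free triangle, because the colouring is proper. Its fourth vertex $w'$ is new, because $w\cap w'$ is connected and does not contain the parent node. Thus the link is a stacked 3-ball. By induction, such a ball has all its vertices and edges on the boundary, and its tetrahedra are exactly the sets of four pairwise adjacent vertices.

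Consequently $W$ is a 4-manifold. Its boundary contains all edges of $W$, so $\partial W$ is a connected closed 3-manifold. The vertex links of $\partial W$ determine those of $W$, so $\partial W$ determines $W$ and its dual graph $H$. The number of tetrahedra of $\partial W$ is
$$
5m-2(m+b-2)=10b+O(b/\log b).
$$

(iv)~ We can read off $\pi$ from the abstract graph $H$ once the edge sets and starting points of the stretched paths $P$ and $Q$ are given. There are at most $C^b$ choices for these, so we have constructed at least $C^{-b}b!$ distinct manifolds. For large $V$ we may take $b=V/10-O(V/\log V)$, and then $\log b!=\frac V{10}\log V-O(V)$. Small values of $V$ are covered by increasing $C$. \done

\head{Remark.} Averaging over vertex orders, as in step (i), is the idea behind the $\mu$-vector of Bagchi and Datta \cite{bd}. The analogue of (\ref{morse}) for the first Betti number is due to Novik and Swartz \cite{ns}, and the analogue for the rank of the fundamental group to Murai and Novik \cite{mn}. What is added here is that the same quantity controls the number of triangulations. The manifolds $\partial W$ belong to the class studied by Walkup \cite{walkup}, and the use of a permutation joining two paths is in the spirit of the lower bound in \cite{cp}.

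\head{Remark.} Theorem 1 closes a gap left in \cite{ghl}. Give the 4-element subsets of a $k$-element set independent uniform costs in $[0,1]$, and consider the least total cost of a 3-sphere using all $k$ vertices. It is shown there that, with high probability, this cost is $O(k^{2/3})$, and that it is $\Omega(k^{1-\beta})$ provided $\beta\leq1$ and, for every $n$, at most $C^nn^{\beta n}$ of these labelled spheres have $n$ tetrahedra. The value available was $\beta=8/21$. Since $3k\leq n+10$ by (\ref{morse}), Theorem 1 bounds the number of labelled spheres by $C^nn^{(n-3k+10)/10}k!\leq C^nn^{n/3}$. So the least cost is of order exactly $k^{2/3}$.

\medskip
We now bring in the topology of the sphere.

\head{Theorem 2.} {\it There are constants $C$ and $\gamma<1/10$ such that
$$
M_3(V)\leq C^VV^{\gamma V}
$$
for all positive integers $V$. The same bound holds for the number of closed triangulated 3-manifolds with at most $V$ tetrahedra in which every piecewise linearly embedded 2-sphere separates.}

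\medskip
Call a closed triangulated 3-manifold {\it reduced} if none of its vertex links has a missing triangle. The proof of the following lemma is postponed until after that of the theorem.

\head{Lemma 3.} {\it There is a constant $0<\gamma<1/10$ such that $s(T)\leq\gamma g(T)$ for every reduced $T$.}

\head{Proof of Theorem 2.} Let $T$ have the separation property and at most $V$ tetrahedra. We take it apart by two operations familiar from the study of face numbers \cite{walkup,lss}. We then check, in the manner of \cite{stt}, that they can be reversed in at most $C^V$ ways.

(i)~ Suppose that $abc$ is a missing triangle of $\lk(v)$ and is not a triangle of $T$. It divides $\lk(v)$ into two discs $D'$ and $D''$. Replace the star of $v$ by the cones over the spheres $D'\cup abc$ and $D''\cup abc$, with new apexes $v'$ and $v''$. This {\it split} gives a triangulation of the same manifold with one more vertex and two more tetrahedra, so it lowers $g$ by 1. Since $g\geq0$ by (\ref{morse}), after at most $V$ splits we reach a triangulation $T^*$ in which no split is possible. It has at most $3V$ tetrahedra, and $g(T^*)\leq V$.

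In terms of gluings, a split opens the three triangles $vab$, $vbc$, $vca$ and inserts the pair of tetrahedra $v'abc$, $v''abc$. We call $abc$ the {\it special face} of each of the two. Record which tetrahedra of $T^*$ were inserted and which of their faces is special. There are at most $5^{3V}$ such records, and we claim that $T^*$ and the record determine $T$.

Later splits turn each gluing into a chain of gluings, which repeatedly enters an inserted tetrahedron through a non-special face and leaves its partner through the corresponding face. If the special faces of a pair are glued directly to each other, that gluing shows how the two tetrahedra correspond. We can then remove the pair and shorten the chains passing through it.

After any number of such removals, the chain from the special face of a remaining inserted tetrahedron ends at the special face of its partner. On the way it meets only non-special faces of pairs inserted later. Hence two special faces which are glued together always belong to a pair, and the most recent remaining pair is of this kind. We can therefore recognize and remove pairs until none is left. Every chain is then a single gluing again, and we have recovered $T$.

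(ii)~ In $T^*$, every missing triangle $abc$ of a link $\lk(v)$ is a triangle of $T^*$. The four triangles on $v,a,b,c$ then form a 2-sphere, which separates, while $vabc$ is not a tetrahedron. Cut along this sphere and close each side with a tetrahedron. This exhibits $T^*$ as a connected sum: it is obtained from two closed manifolds by identifying a tetrahedron of one with a tetrahedron of the other and deleting it.

Both summands have the separation property. Neither admits a split, since a triangle or tetrahedron of $T^*$ with all its vertices in one summand belongs to that summand. Together they have two more tetrahedra and four more vertices than $T^*$, so $g$ is additive. Each has at least five tetrahedra, so each is smaller than $T^*$.

Repeating this, we write $T^*$ as a connected sum, along a tree, of reduced manifolds $T_1,\dots,T_k$. If $T_i$ has $n_i$ tetrahedra, then $5k\leq\sum n_i\leq3V+2(k-1)$. Therefore
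$$
k\leq V,\qquad\sum_in_i\leq5V,\qquad\sum_ig(T_i)\leq V .
$$

(iii)~ Root the tree and number the tetrahedra of each $T_i$ according to a fixed representative of its isomorphism class. Order the children of a node by the numbers of the tetrahedra at which they are attached. The plane tree and the integers $n_i$ and $g(T_i)$ can be chosen in at most $C^V$ ways. By Lemmas 1 and 3, the summands can then be chosen in at most
$$
\prod_iC^{n_i}n_i^{\gamma g(T_i)}\leq C^{5V}(5V)^{\gamma V}
$$
ways. It remains to say which tetrahedra are attached to a parent and which to a child, and how their vertices are matched. This gives at most $3^{5V}24^V$ choices. Together with (i), this proves the theorem. \done

\head{Proof of Lemma 3.} Suppose first that some $\lk(v)$ has four vertices. Then $v$ has degree 3 in the link of each of its neighbours. These links have no missing triangle, so they also have four vertices. It follows that $T$ is the boundary of a 4-simplex, for which $s(T)=g(T)=0$. We may thus assume that all links have more than four vertices.

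Let $T$ have $n$ tetrahedra and put $\Delta=200$. Call an edge {\it heavy} if its degree exceeds $\Delta$. There are at most $6n/\Delta=0.03\,n$ heavy edges. Call a tetrahedron {\it light} if it has a vertex at which none of its three edges is heavy, and let $\ell$ be the number of light tetrahedra.

Suppose $\ell\geq n/40$. Each light tetrahedron gives a triangle, in the link of one of its vertices, whose three vertices have degree at most $\Delta$ in that link. Using the second part of Lemma 2 in (\ref{morse}), we get
$$
s(T)\leq\frac{g(T)}{10}-\frac{\theta n}{40}\leq\Big(\frac1{10}-\frac{\theta}{40}\Big)g(T).
$$

Suppose instead that $\ell<n/40$. Order the tetrahedra so that each one after the first shares a triangle with an earlier one. Once the edges of that triangle have been reached, a single edge from it to the fourth vertex yields all edges of the tetrahedron. If the tetrahedron is not light, this edge can be chosen heavy. So $T$ is generated by the heavy edges, three edges of the first tetrahedron, and one edge of each light tetrahedron. As $|T^0|\geq5$, this gives $s(T)\leq0.055\,n$.

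At most $0.06\,n$ vertices lie on heavy edges. Every other vertex lies in at least four tetrahedra, all of them light, so there are at most $\ell$ such vertices. Hence $|T^0|\leq0.085\,n$ and $g(T)\geq0.745\,n$, which gives $s(T)\leq0.08\,g(T)$.

The lemma therefore holds with $\gamma=1/10-\theta/40<1/10-10^{-16}$. \done

\section{The 4-dimensional case}

Instead of describing a causal slice by its 3-dimensional midsection, as in \cite{dj}, we describe it by the links of its boundary edges. These are discs, so Tutte's bound applies to them.

\head{Theorem 3.} {\it There is a constant $C$ with the following property. For every sequence $\Sigma_0,\dots,\Sigma_N$ of closed triangulated 3-manifolds and every $V$, at most $C^V$ generalized causal triangulations with at most $V$ 4-simplices have these spatial slices. This holds even if two triangulations are identified only when they are related by an isomorphism fixing every $\Sigma_i$ pointwise.}

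\head{Proof.} There are three steps.

(i)~ The volumes of the slices can be chosen in at most $2^V$ ways. It is therefore enough to count single slices $K$ with at most $V$ 4-simplices, with given red boundary $\Sigma$ and blue boundary $\Sigma'$. We regard the vertices of $\Sigma$ and $\Sigma'$ as labelled.

For each edge $e$ of $\Sigma$ or $\Sigma'$, the link $D_e$ of $e$ in $K$ is a disc. Its boundary is the link of $e$ in $\partial K$, which is known. We record each $D_e$ up to isomorphisms fixing its boundary, and so forget the labels of its interior vertices. These vertices have the colour opposite to that of $e$, since monocoloured triangles lie in $\partial K$. A 4-simplex has at most six monocoloured edges, so the discs have at most $6V$ triangles in total. Hence there are at most $C^V$ possible records.

(ii)~ Let $R$ consist of the 4-simplices with at least two red vertices, together with their gluings along tetrahedra with at least two red vertices. In $R$ we keep the labels of the red vertices only. We claim that the discs of the red edges determine $R$.

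A simplex of $R$ appears as a triangle of $D_e$ for each of its red edges $e$, and we must match these appearances. Suppose $e$ and $e'$ lie in a red triangle $f$. The link of $f$ in $K$ is a path whose endpoints are two distinct, labelled red vertices. This path occurs in $D_e$ as the link of the boundary vertex $f\setminus e$, and in $D_{e'}$ as the link of $f\setminus e'$. Only one isomorphism between the two copies respects the endpoints. It matches, vertex by vertex, the appearances in $D_e$ and $D_{e'}$ of every 4-simplex containing $f$.

Any two red edges of a simplex are connected by a sequence of such pairs $e,e'$ within that simplex, so all appearances are matched. Finally, a gluing along a tetrahedron containing $e$ is displayed by an interior edge of $D_e$. This proves the claim. In the same way, the discs of the blue edges determine the corresponding blue structure $B$.

(iii)~ Every 4-simplex and every tetrahedron has two vertices of the same colour. So $R$ and $B$ together contain all the 4-simplices and all the gluings of $K$. Their common part consists of the simplices of types $(3,2)$ and $(2,3)$, glued along the tetrahedra of type $(2,2)$. Let $\Gamma$ be the corresponding subgraph of the dual graph.

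To recover $K$ we need only identify the copy of this common part in $R$ with its copy in $B$. By Lemma 4 below, $\Gamma$ is nonempty and connected. The identification is therefore determined by the image of one simplex with its coloured vertices, for which there are at most $3!\,2!\,V$ choices. \done

\head{Lemma 4.} {\it For every generalized causal slice $K$, the graph $\Gamma$ is nonempty and connected.}

\head{Proof.} Let $G$ be the dual graph of $K$, and let $G_R$ and $G_B$ be the subgraphs given by $R$ and $B$. Then $G_R\cup G_B=G$ and $G_R\cap G_B=\Gamma$. Since $G$ is connected and both subgraphs are nonempty, $\Gamma$ is nonempty.

For a blue edge $e$, the dual graph of $D_e$ is a connected subgraph of $G_B$. These subgraphs cover $G_B$, and two of them meet whenever the two edges lie in a common blue triangle. As $\Sigma'$ is a connected manifold, $G_B$ is connected. For a red vertex $r$, let $G_r\subset G$ be the dual graph of the 3-ball $\lk(r)$. The same argument, applied to the red edges at $r$, shows that $G_r\cap G_R$ is connected, because the link of $r$ in $\Sigma$ is connected.

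We now use a Mayer--Vietoris argument with coefficients in $\mathbb Z_2$. For a function $\varphi$ on the nodes of $G$, write $\delta\varphi(xy)=\varphi(x)+\varphi(y)$. Let $\varphi$ equal 1 on one component of $\Gamma$ and 0 at all other nodes. Define a function $c$ on the edges of $G$ by
$$
c=0\ \mbox{ on }G_R,\qquad c=\delta\varphi\ \mbox{ on }G_B .
$$
The two prescriptions agree on $\Gamma$. An interior triangle of $K$ has two vertices of the same colour, so the cycle of $G$ around it lies in $G_R$ or in $G_B$. In either case $c$ sums to zero along it.

Fix a red vertex $r$. The cells dual to the interior simplices of the ball $\lk(r)$ form a deformation retract of that ball, with 1-skeleton $G_r$. So the cycle space of $G_r$ is spanned by the cycles around interior edges of $\lk(r)$, that is, around interior triangles of $K$ containing $r$. Hence $c=\delta\psi_r$ on $G_r$ for some function $\psi_r$. This function is constant on the connected graph $G_r\cap G_R$, and we normalize it to vanish there.

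A node outside $G_R$ has exactly one red vertex. The functions $\psi_r$ therefore fit together to a function $\psi$ on the nodes of $G$ which vanishes on $G_R$. Every interior tetrahedron has a red vertex, so every edge of $G$ lies in some $G_r$, and $c=\delta\psi$ everywhere. Thus $\varphi+\psi$ is constant on the connected graph $G_B$. Since $\psi=0$ on $\Gamma$, the function $\varphi$ is constant on $\Gamma$, which means that $\Gamma$ has only one component. \done

We can now compare the two counting problems, without the factor 3 in the volume that arises in \cite{dj}.

\head{Theorem 4.} {\it There is a constant $C$ such that, for all $V\geq23$,
$$
V^{-1}M_3(V-18)\leq N_4(V)\leq C^VM_3(V).
$$
In particular, $N_4(V)\leq C^VV^{\gamma V}$, with $\gamma<1/10$ as in Theorem 2.}

\head{Proof.} (i)~ For the upper bound, note that the spatial slices of a causal triangulation are 3-spheres. Each of their tetrahedra is the red face of a simplex of type $(4,1)$ or, in the last spatial slice, the blue face of a simplex of type $(1,4)$. So they have at most $V$ tetrahedra in total. By Theorem 3, it suffices to show that there are at most $C^VM_3(V)$ sequences of 3-spheres of total volume at most $V$.

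Record the sequence of volumes, and discard the spheres of volume 5, which are boundaries of 4-simplices. If no sphere remains there is nothing more to record. In each remaining sphere choose two tetrahedra with no common triangle, and use them to form the connected sum of the spheres in a chain. The result is a 3-sphere with at most $V$ tetrahedra. Mark the triangles along which the sums were taken, and one tetrahedron of the first summand. There are at most $2^{2V}V$ markings.

The dual graph of a summand stays connected when the chosen tetrahedra are deleted. Indeed, the four neighbours of one of them are joined in pairs by paths around its six edges, and the other blocks at most one of these paths. Hence cutting the dual graph of the sum at the marked triangles gives one component for each summand. The components form a chain whose first member is known, and the marked triangles show where to restore the deleted tetrahedra. So the marked sphere determines the sequence.

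(ii)~ For the lower bound, order the vertices of the boundary of a 4-simplex, and triangulate its product with $[0,1]$ in the standard way, with four 4-simplices over each tetrahedron. This is a causal slice with 20 4-simplices. Choose a red tetrahedron $\tau$, and let $w$ be the blue vertex of the 4-simplex containing it.

Let $\Sigma$ be a 3-sphere with $n\leq V-18$ tetrahedra. Deleting one tetrahedron leaves a ball $\Sigma^\circ$, whose boundary we identify with $\partial\tau$. Replace the cone from $w$ over $\tau$ by the cone from $w$ over $\Sigma^\circ$, and colour the new vertices red. A homeomorphism $\Sigma^\circ\to\tau$ fixing the boundary extends to the cones, so the result is a causal slice. It has $n+18$ 4-simplices. Its red boundary is $\Sigma$ with one tetrahedron subdivided by a new vertex. Specifying that vertex, in one of at most $V$ ways, recovers $\Sigma$. \done

\head{Remark.} By Theorem 3, every exponentially bounded class of 3-manifolds gives an exponentially bounded class of 4-dimensional generalized causal triangulations, with no restriction on what lies between the spatial slices. One may, for example, allow all locally constructible spheres as spatial slices. By Theorem 1, one may also allow all sequences with $\sum_ig(\Sigma_i)\leq V/\log V$. With no restriction on the spatial slices or their topology, Theorems 1 and 3 give the bound $C^VV^{V/10}$.

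\end{document}
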